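# Predicting a Given Sequence With the Fewest States: Finite–State Machines Built From Randomized Guesses

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite–state predictor that is designed for one given sequence of length $n$ can follow it with far fewer than $n$ states. Gossner and Hernández showed that $m$ states suffice for almost every sequence over $\alpha$ letters once $m\ln m\ge Cn$, with $C>e\alpha\ln\alpha$. We show that the exact threshold is $C=(\ln\alpha)/(\alpha-1)$, and we find the entire trade–off below it. For every loss function and every stationary source whose conditional probabilities are bounded away from zero, if $(m\ln m)/n\to\theta$, then the expected loss of the best $m$–state machine tends to the distortion–rate function (with feedforward) at rate $(\alpha-1)\theta$. The optimal machine stores a list of randomized guesses, and nearly all of its free transitions point into this list. We also prove that $O(n/\log n)$ states suffice for *every* individual sequence. Finally, we determine the minimax regret of binary prediction against all $m$–state machines, up to a factor $1+o(1)$, for every growth rate of $m$.

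## 1 Introduction

Suppose that a sequence $x^n=(x_1,\ldots,x_n)$ over $\alpha$ letters is handed to a designer, who must build an $m$–state machine that reads it and predicts every letter before seeing it. With $m=n$ the task is trivial, since the machine can count. The question is how far below $n$ one can go, and how the errors grow when one goes further.

This question comes from repeated games played by automata [1], where a periodic sequence is the basic way to frustrate an opponent of limited size. A counting argument of Neyman [11] shows that if $m\ln m=o(n)$, then a purely random sequence cannot be predicted noticeably better than by chance, even by a machine designed for it. Gossner and Hernández [6] proved that this order is correct: if $m\ln m\ge Cn$ with $C>e\alpha\ln\alpha$, then almost every sequence, repeated periodically, can be matched at almost all times. They later obtained such a constant for memoryless sources with rational probabilities [7]. These are the best results known to us. They leave open the smallest constant, the performance below it, and whether non–random sequences may require more states. (The problem differs from that of [12], [13], where the machine is chosen before the sequence and needs exponentially many states.)

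The same quantity is the benchmark in universal prediction. Feder, Merhav and Gutman [5] showed how to compete with all machines of a fixed size. Ziv and Merhav [18] let the size grow with $n$, and found that for context–tree predictors the critical growth rate is linear. For general machines, standard bounds [3] give a regret of order at most $\sqrt{(m\ln m)/n}$. We are not aware of a matching asymptotic formula.

In this work we answer these questions.

1. We find the limiting loss of the best machine when $(m\ln m)/n$ tends to a constant (Theorem 3). For binary sequences, the threshold for almost perfect prediction drops from $2e\ln2\approx3.77$ to its exact value, $\ln 2\approx0.69$.
2. We show that $O(n/\log n)$ states suffice for every sequence (Theorem 4).
3. We find the asymptotic minimax regret of binary prediction whenever $m\to\infty$ (Theorem 5).

Our direct theorem is phrased in terms of randomized guesses, as in Merhav's work on guessing individual sequences [9] (see also [10]). There, guesses are generated by feeding a decoder with random bits and restarting it in every block, and the number of guesses needed is about the reciprocal of the probability of success. We build such guesses into the machine. A list of $m^{1-o(1)}$ guesses occupies a negligible fraction of the states, and one transition can select any of them. It remains to arrange that almost every free transition is used for exactly one such selection.

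Two other ingredients have precedents. Using an unexpected letter to jump to the next stored word is the idea of [6]. A tree whose leaves point to small shared subroutines is in the spirit of Lupanov's circuit synthesis and of the VC–dimension bound for automata in [8]. There, the designer chooses the inputs, whereas here the path through the tree is dictated by the sequence. This difficulty is resolved by Lemma 1 for random sequences and by Lemma 2 for arbitrary ones.

Section 2 defines the problem. Sections 3 and 4 contain the converse and direct theorems. Section 5 treats arbitrary individual sequences, and Section 6 treats universal prediction.

## 2 Problem Setting

Let $\mathcal X$ be an alphabet of size $\alpha\ge2$, let $\mathcal Y$ be a finite set of actions, and let $d:\mathcal X\times\mathcal Y\to[0,1]$ be a loss function. The *Hamming loss* is the case $\mathcal Y=\mathcal X$ with $d(x,y)=1\{x\ne y\}$. An $m$–state machine has a set $\mathcal Z$ of at most $m$ states, an initial state $z_1$, and functions $f$ and $g$, and it operates according to
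$$y_t=f(z_t),\qquad z_{t+1}=g(z_t,x_t),\qquad t=1,2,\ldots$$
We define
$$\pi_m(x^n)=\min\ \frac1n\sum_{t=1}^n d(x_t,y_t),$$
where the minimum is over all $m$–state machines. We define $\bar\pi_m(x^n)$ as the minimum long–run average loss against the periodic sequence $x^nx^nx^n\cdots$, which is the criterion of [6]. The minimizing machines may depend on $x^n$.

Two comments will be used throughout.

1. The loss in each period is the loss on $x^n$ of the same machine with some initial state. Hence $\pi_m\le\bar\pi_m$. We prove lower bounds for $\pi_m$ and upper bounds for $\bar\pi_m$, so that all results cover both criteria.

2. Our machines are assembled from *lines* and *trees*. In a line, each state passes to the next one whatever the input. In a tree, the states are words, and the input letter is appended to the current word. Outputs and transitions that we do not specify are arbitrary.

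When the sequence is random, we denote it by $X^n$, and the direct theorem will assume that for some $\kappa>0$,
$$\Pr\{X_t=a\mid X^{t-1}\}\ge\kappa\qquad\text{for all } t \text{ and all } a\in\mathcal X. \tag{1}$$
This holds for memoryless sources with full support, and for Markov and hidden Markov sources with positive letter probabilities in every state. Entropies are in nats, and $h$ denotes the binary entropy function.

## 3 Converse Theorem

### 3.1 Preliminaries

A *strategy* $b$ of length $\ell$ chooses each action $y_t$, $t\le\ell$, as a function of the preceding $t-1$ letters. Let $d(u,b)$ be its average loss on $u\in\mathcal X^\ell$. For a stationary source, define
$$D(R)=\inf_{\ell\ge1}\ \min_{|\mathcal C|\le e^{\ell R}}\ \mathbf E\Big\{\min_{b\in\mathcal C}d(X^\ell,b)\Big\},$$
where $\mathcal C$ ranges over sets of strategies of length $\ell$. This is the operational distortion–rate function with feedforward [15], [16]. We recall three standard facts. In the last two, $I$ is the index of the best strategy in $\mathcal C$, and $Y_t$ is its action.

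(a) $D$ is non–increasing, and concatenation of codes shows that it is convex. It is therefore continuous on $(0,\infty)$.

(b) For a memoryless source and $R>0$, $D(R)$ equals Shannon's distortion–rate function. One inequality holds because ordinary codewords are strategies. The other follows by convexity from
$$\ell R\ge I(I;X^\ell)=\sum_t I(I,X^{t-1};X_t)\ge\sum_tI(Y_t;X_t).$$

(c) For the Hamming loss and a source with entropy rate $H$, we have $D(R)>0$ if $R<H$. Indeed, a code with expected loss $\delta$ satisfies
$$\ell H\le \ell R+\sum_tH(X_t|Y_t)\le\ell R+\ell[h(\delta)+\delta\ln(\alpha-1)],$$
by Fano's inequality and concavity.

### 3.2 Main Result

**Theorem 1.** *The number $N_m$ of strategies of length $n$ that are implemented by $m$–state machines satisfies*
$$\ln N_m\le[(\alpha-1)m+2]\ln m+m\ln(2^\alpha|\mathcal Y|). \tag{2}$$
*Consequently, for every stationary source,*
$$\mathbf E\{\pi_m(X^n)\}\ge D\Big(\frac{\ln N_m}{n}\Big).$$

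*Discussion.* This is the counting argument of [11], [12], with attention to the constant, and we claim no novelty for it. Of the $\alpha m$ transitions, about $m$ are spent on making the states reachable. Each of the others can carry $\ln m$ nats. The content of the next section is that essentially all of this capacity can be used.

*Proof of Theorem 1.* Delete the unreachable states, so that $j\le m$ states remain. Number them in the order of their discovery by a breadth–first scan of the table of $g$. Exactly $j-1$ of the $\alpha j$ entries discover a new state, and their values are determined by their positions. There are at most $2^{\alpha j}$ choices of these positions, $j^{(\alpha-1)j+1}$ choices of the other entries, and $|\mathcal Y|^j$ choices of $f$. Summing over $j$ gives (2). The second claim follows by taking $\ell=n$ in the definition of $D$. ∎

## 4 Direct Theorem

### 4.1 Preliminaries

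A *guess* of length $L$ and size $s$ is a strategy of length $L$, implemented by $s$ states that are arranged in $L$ layers. The first layer is a single state, transitions lead from each layer to the next, and those out of the last layer are left open. For example, a fixed word in $\mathcal Y^L$ is a guess of size $L$.

A *complete tree* with root $v$ and $M$ internal nodes is obtained from the word $v$ by replacing, $M$ times, a leaf by its $\alpha$ one–letter extensions. It has
$$K=(\alpha-1)M+1$$
leaves. The following lemma packs words into such trees so that almost every leaf is used exactly once.

**Lemma 1.** *Consider a nonempty finite family of words of length $A$, with repetitions allowed, and let $\nu(v)$ be the number of members that begin with $v$. Suppose that $\nu(va)\ge\kappa\nu(v)$ whenever $|v|<A$ and $a\in\mathcal X$. Let $\epsilon\in(0,1)$ and $k=\lceil1+(\ln K)/\kappa\rceil$. Then all but a fraction $\exp\{-\epsilon\kappa\lfloor A/k\rfloor\}$ of the members can be split into groups with the following property. Each group has at least $(1-\epsilon)K$ members, and they begin with distinct leaves of one complete tree with $M$ internal nodes.*

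*Proof.* Given $v$ with $|v|\le A-k$, grow a tree from $v$ by Tunstall's rule [14]: split a leaf of largest count, $M$ times. The counts of the current leaves always sum to $\nu(v)$, so every node that is split has count at least $\nu(v)/K$. This has two consequences. First, every leaf has count at least $\kappa\nu(v)/K$. Second, since the count of a child is at most $1-\kappa$ times that of its parent, all leaves lie within depth $k$ of $v$.

Grow such a tree from the empty word, then from each of its leaves, and so on, for $\lfloor A/k\rfloor$ generations. Call a word *occupied* if some ungrouped member begins with it. As long as some tree has at least $(1-\epsilon)K$ occupied leaves, form a group by taking one ungrouped member from each of them.

When this process stops, every tree has more than $\epsilon K$ unoccupied leaves, and these carry at least a fraction $\epsilon\kappa$ of the count of its root. An occupied leaf has an occupied root. Therefore, the total count of the occupied leaves shrinks by a factor of at least $1-\epsilon\kappa$ in each generation. In the last generation, this total bounds the number of ungrouped members. ∎

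### 4.2 Main Result

Fix $\eta\in(0,1)$, and let $Q$ be a probability distribution on guesses of length $L$. For $u\in\mathcal X^L$, define
$$\lambda(u)=\min\big\{\lambda:\ Q\{b:\ d(u,b)\le\lambda\}\ge n^{\eta-1}\big\}.$$
This is the smallest loss that independent guesses from $Q$ reach on $u$ within an expected number of $n^{1-\eta}$ trials.

Let $A=\lceil(\ln\ln n)^3\rceil$. Cut $X^n$ into $r=\lfloor n/(L+A)\rfloor$ blocks of length $L+A$ and a shorter remainder. We denote the first $L$ letters of block $i$ by $u_i$, and we call its last $A$ letters its *address*.

**Theorem 2.** *Let the source satisfy (1), and fix $\eta\in(0,1)$ and $c\ge1$. For each $n$, let $(\ln n)/c\le L\le c\ln n$, and let $Q$ be a distribution on guesses of length $L$ and size at most $c\ln n$. Then there is*
$$m=(1+o(1))\,\frac{n}{(\alpha-1)L}$$
*such that, with probability tending to one,*
$$\bar\pi_m(X^n)\le\frac1r\sum_{i=1}^r\lambda(u_i)+o(1).$$

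**Theorem 3.** *Let the source be stationary and satisfy (1), and let $(m\ln m)/n\to\theta\in(0,\infty)$.*

*(a) Both $\mathbf E\{\pi_m(X^n)\}$ and $\mathbf E\{\bar\pi_m(X^n)\}$ tend to $D((\alpha-1)\theta)$. For a memoryless source, the convergence holds also in probability.*

*(b) Let the source be ergodic with entropy rate $H$, and let the loss be the Hamming loss. If $\theta>H/(\alpha-1)$, then $\bar\pi_m(X^n)\to0$ in probability. If $\theta<H/(\alpha-1)$, then the limit in (a) is positive.*

*Discussion.* For uniformly distributed letters, the threshold is $(\ln\alpha)/(\alpha-1)$. Below it, the limiting fraction of errors is the root $\delta\in(0,1-1/\alpha)$ of
$$\ln\alpha-h(\delta)-\delta\ln(\alpha-1)=(\alpha-1)\theta .$$

The number of phrases in the LZ78 parsing [17] of an ergodic source is asymptotic to $nH/\ln n$. Part (b) thus says that the critical number of states is the number of phrases divided by $\alpha-1$.

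Condition (1) cannot simply be dropped. Fair bits have threshold $\ln2$, even when they are viewed as a ternary sequence. If a third letter occurs with a tiny positive probability, the threshold falls to about $\frac12\ln2$, because the new letter makes twice as many transitions available as pointers.

*Proof of Theorem 2.*

*Step 1: the list.* Draw $N=\lceil n^{1-\eta/2}\rceil$ guesses from $Q$, independently of each other and of the source. Assign block $i$ to the first guess in the list that minimizes $d(u_i,\cdot)$. The probability that this minimum exceeds $\lambda(u_i)$ for some $i$ is at most
$$n(1-n^{\eta-1})^N\le n\exp\{-n^{\eta/2}\}\to0 .$$

*Step 2: the addresses.* Condition on the list. Let $\nu_j(v)$ be the number of blocks that are assigned to the $j$-th guess and whose address begins with $v$. Fix $j$, a word $v$ with $|v|<A$, and a letter $a$.

Whether a block is counted in $\nu_j(v)$ is determined before the letter that follows $v$ is read. By (1), the indicators that this letter is $a$, taken over the successive counted blocks, dominate independent Bernoulli($\kappa$) variables. By Hoeffding's inequality, the probability that there are $t$ such blocks, and that fewer than $\kappa t/2$ of the first $t$ continue with $a$, is at most $e^{-\kappa^2t/2}$.

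Put $T=\ln^2n$, and take a union bound over $j$, $v$, $a$ and $t\ge T$. With probability tending to one,
$$\nu_j(v)\ge T\quad\Longrightarrow\quad\nu_j(va)\ge\frac\kappa2\,\nu_j(v)\qquad\text{for all } j,v,a. \tag{3}$$

Assume (3), and call a guess *popular* if at least $T(2/\kappa)^A$ blocks are assigned to it. By induction on $|v|$, all the counts of a popular guess are at least $T$. Its addresses therefore satisfy the hypothesis of Lemma 1, with $\kappa/2$ in place of $\kappa$. The unpopular guesses account for at most $NT(2/\kappa)^A=n^{1-\eta/2+o(1)}$ blocks.

Apply Lemma 1 to each popular guess, with $M=\lceil\ln^2n\rceil$ and $\epsilon=(\ln\ln n)^{-1/2}$. Then $k=O(\ln\ln n)$, and $\epsilon\lfloor A/k\rfloor$ is of order $(\ln\ln n)^{3/2}$. Altogether, only $o(r/\ln^2n)$ blocks remain ungrouped.

*Step 3: the machine.* Each group, whose tree has root $v$, receives a *module* with four consecutive parts:

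- a waiting line of $A$ states;
- a copy of the guess of the group;
- a line of $|v|$ states;
- the $M$ internal nodes of the tree.

Each ungrouped block, and the remainder if it is nonempty, receives a private module. It consists of a waiting line, followed by a line as long as the block. In every module, the *start* is the first state after the waiting line. The initial state of the machine is the start of the module of the first block.

Suppose that the machine is at the start of the module of a grouped block when that block begins. It executes the guess on $u_i$, skips $v$, and descends the tree. After $e\le A$ letters of the address, it takes the transition that leads to the leaf of this block. We direct this transition into the module of the next block, $A-e$ steps before its start. The transitions out of a private module go directly to the start of the next module. The last module is followed by the first one.

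The members of a group have distinct leaves, so no transition is assigned twice. By induction, the machine is at the correct start whenever a block begins, and it returns to its initial state after $n$ letters.

*Step 4: accounting.* The addresses, the ungrouped blocks and the remainder make up a fraction $o(1)$ of the sequence. Step 1 therefore gives the claimed loss.

There are at most $r/[(1-\epsilon)K]$ groups, and each uses $M+O(\ln n)=(1+o(1))M$ states. This amounts to at most $(1+o(1))\,r/(\alpha-1)$ states. The private modules use $o(n/\ln n)$ states. Since $r\le n/L$, the theorem follows. ∎

*Proof of Theorem 3.* The hypothesis implies that $m\sim\theta n/\ln n$. Theorem 1 and the continuity of $D$ give
$$\liminf\mathbf E\{\pi_m(X^n)\}\ge D((\alpha-1)\theta).$$

For the other direction, fix $R\in(0,(\alpha-1)\theta)$ and $\epsilon>0$. Choose a set $\mathcal C$ of at most $e^{\ell R}$ strategies of length $\ell$ whose expected loss is at most $D(R)+\epsilon$. Choose $\eta$ with $R/(1-\eta)<(\alpha-1)\theta$, and let $L$ be the largest multiple of $\ell$ with $LR\le(1-\eta)\ln n$.

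Let $Q$ be the guesser that restarts every $\ell$ letters, each time drawing a member of $\mathcal C$ uniformly at random. Its guesses have size at most $L\alpha^\ell$. Every concatenation of members of $\mathcal C$ has probability at least $e^{-LR}\ge n^{\eta-1}$. Hence $\lambda(u)$ is at most the average, over the $\ell$–blocks of $u$, of the smallest loss in $\mathcal C$. By stationarity, $\mathbf E\{\lambda(u_i)\}\le D(R)+\epsilon$.

The machine of Theorem 2 has
$$(1+o(1))\,\frac{R}{(\alpha-1)(1-\eta)}\cdot\frac n{\ln n}$$
states, which is less than $m$ for large $n$. Letting $R\uparrow(\alpha-1)\theta$ and $\epsilon\downarrow0$ proves the convergence of both expectations.

For a memoryless source, the $\lambda(u_i)$ are i.i.d. and bounded, so the upper bound holds in probability. A bounded random variable that is asymptotically at most the limit of its mean converges to it in probability. This proves (a).

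The second claim of (b) is fact (c) of Section 3.1. For the first, we use the universal guessing distribution of [9], [10],
$$Q(u)\propto2^{-LZ(u)},\qquad u\in\mathcal X^L,$$
where $LZ(u)$ is the LZ78 code length in bits. By Kraft's inequality, $Q(u)\ge2^{-LZ(u)}$. For a stationary ergodic source, $\limsup_L LZ(X^L)(\ln2)/L\le H$ almost surely [17], [4], and $H>0$ by (1).

Take $L=\lfloor(1-2\eta)(\ln n)/H\rfloor$. Then $\lambda(u_i)=0$ with a probability that tends to one and does not depend on $i$. For small $\eta$, Theorem 2 gives $\bar\pi_m\to0$ in probability. ∎

## 5 Arbitrary Individual Sequences

We now drop all assumptions on the sequence. The construction above no longer applies, because an individual sequence may contain long stretches that offer no variety of addresses.

### 5.1 Preliminaries

A *dictionary* is a finite, nonempty, prefix–closed set of words. We use it as a tree of states, in which each node predicts the letter that leads to the largest number of maximal words. Every error that keeps the path inside the dictionary at least halves this number. Hence, if there are at most $P$ maximal words, a path inside the dictionary incurs at most $\log_2P$ errors. A transition that leaves the dictionary is called an *exit*.

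**Lemma 2.** *Given $U$ words of length at most $\Lambda$, let $J(\tau)$ be the number of nonempty words that are prefixes of more than $\tau$ of them. For any $0<\tau_1<\tau_2$, there is $\tau\in[\tau_1,\tau_2]$ with*
$$\tau J(\tau)\le\frac{U\Lambda}{\ln(\tau_2/\tau_1)}.$$

*Proof.* The integral $\int_0^\infty J(\tau)\,d\tau$ is the sum of all the prefix counts, which is at most $U\Lambda$. If the claim failed, the integral over $[\tau_1,\tau_2]$ alone would exceed $U\Lambda$. ∎

### 5.2 Main Result

**Theorem 4.** *Consider the Hamming loss. There is a constant $C_\alpha$ such that for every $\delta\in(0,1)$, all $n\ge n_0(\alpha,\delta)$, and every $x^n\in\mathcal X^n$,*
$$\bar\pi_m(x^n)\le\delta\qquad\text{whenever}\qquad m\ge\frac{C_\alpha}{\delta^{3}}\cdot\frac n{\ln n}.$$

*Discussion.* By Theorem 1, the order $n/\ln n$ cannot be improved for any fixed $\delta<1-1/\alpha$. We do not claim that the dependence on $\delta$ is optimal.

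For a general loss, the machine can play the best action against its prediction. Thus, if $(m\ln m)/n\to\infty$, every sequence of period $n$ can be held asymptotically to the loss $\max_x\min_yd(x,y)$ of a clairvoyant player. The threshold of [11] is therefore of the right order for the best periodic sequence, and not only for a random one. We do not treat opponents that react to the actions of the machine.

*Proof of Theorem 4.* We obtain an error rate of at most $9\delta$, which suffices after rescaling $\delta$. Extend $x^n$ periodically, and set
$$L=\Big\lfloor\frac{\ln n}{8\ln\alpha}\Big\rfloor,\qquad W=\lfloor\delta L\rfloor,\qquad a=\frac{\delta}{8\log_2\alpha}.$$
Let $\Lambda$ be the least multiple of $W$ that is at least $(\log_2n)/\delta$.

The *grid* consists of the multiples of $W$ in $[0,n+W)$, and it has $G\le n/W+2$ points. The *window* at $t$ is $(x_{t+1},\ldots,x_{t+\Lambda})$. Its first $L$ letters form its *head*, and the others form its *tail*.

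*Step 1: the dictionaries.* Let $w$ be the head of $U_w\ge1$ grid points. Apply Lemma 2 to their tails, to obtain
$$\tau_w\in[U_wn^{-a},\,U_wn^{-a/2}],\qquad \tau_wJ_w\le\frac{2U_w\Lambda}{a\ln n},$$
where $J_w$ is the number of nonempty prefixes with count above $\tau_w$. These prefixes and the empty word form a dictionary $\mathcal T_w$. It has at most $U_w/\tau_w\le n^a$ maximal words.

Call a grid point *persistent* if its entire tail belongs to the dictionary of its head. The persistent points have at most $\alpha^Ln^a\le n^{1/4}$ distinct windows.

Next, apply Lemma 2 to the windows of all the grid points, to obtain
$$\tau\in[n^{1/4},n^{1/2}],\qquad\tau J\le\frac{4G\Lambda}{\ln n}.$$
Let $\mathcal T$ consist of the empty word, the $J$ nonempty prefixes with count above $\tau$, and all prefixes of the windows of persistent points. It has at most $G/\tau+n^{1/4}\le2n^{3/4}\le n$ maximal words.

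*Step 2: the modules.* The *$w$–module* consists of a waiting line of $W$ states, a line that outputs $w$, and the tree $\mathcal T_w$. The *looping module* consists of a waiting line of $W$ states and the tree $\mathcal T$, in which the words of length $\Lambda$ are identified with the root. As before, the start of a module is the first state after its waiting line.

*Step 3: the stages.* We divide time into stages, the first of which begins at the grid point $0$. A stage that begins at a grid point $t$ runs a module from its start on $x_{t+1},x_{t+2},\ldots$, until it takes an exit.

- If $t$ is not persistent and has head $w$, the stage uses the $w$–module. It exits within its window, after more than $L$ letters.
- If $t$ is persistent, the stage uses the looping module. It completes its first window and continues, window after window, until it exits. This may never happen.

If a stage exits upon reading $x_e$ with $e<n$, the next stage begins at the least multiple of $W$ that is at least $e$. Otherwise, the stage is the *last* one.

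Consider a stage other than the last. Since $W$ divides $\Lambda$, the window in which it exits begins at a grid point, and different stages give different grid points. The word at which it leaves the dictionary has count at most $\tau$ in the looping module, and at most $\tau_w$ in the $w$–module. So each exit is taken by at most $\lfloor\tau\rfloor$, respectively $\lfloor\tau_w\rfloor$, of these stages.

We take that many copies of each module, and assign different copies to stages that take the same exit. The last stage receives one extra copy of its own. Now each exit of each copy belongs to at most one stage. For every stage but the last, we direct this exit into the waiting line of the copy of the next stage, at the distance that makes that stage begin on time. The initial state is the start of the copy of the first stage.

*Step 4: the errors.* Let $n$ be large, and count the wait after a stage as a part of it. A stage in a $w$–module has length greater than $L$, and its number of errors is at most
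$$a\log_2n+1+W\le3\delta L.$$
A looping stage that completes $j\ge1$ windows has length at least $j\Lambda$, and its number of errors is at most
$$(j+1)\log_2n+1+W\le4\delta j\Lambda.$$
If the last stage never exits, it makes at most $\log_2 n\le\delta\Lambda$ errors per window, and the long–run error rate is at most $\delta$.

Otherwise, the last stage exits upon reading $x_e$ with $e\ge n$. Let $p\in\{1,\ldots,n\}$ satisfy $p\equiv e+1\pmod n$, and direct this exit to the state that the machine occupied at time $p$. The run then repeats the times $p,\ldots,e$ forever. This cycle contains at most $4\delta e$ errors. Its length $e+1-p$ is a positive multiple of $n$, and is therefore at least $e/2$. So the long–run error rate is at most $8\delta$.

*Step 5: the states.* The extra copy has $O(n^{3/4}\Lambda)$ states. The other copies have at most
$$\sum_w\tau_w(J_w+1+L+W)+\tau(J+1+\Lambda n^{1/4}+W)\le\Big(\frac2a+4\Big)\frac{G\Lambda}{\ln n}+o\Big(\frac n{\ln n}\Big)$$
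states. Since $G\Lambda=O(n/\delta^2)$ and $1/a=O(1/\delta)$, with constants that depend only on $\alpha$, the theorem follows. ∎

## 6 Universal Prediction

Finally, consider binary sequences and the Hamming loss. Define the minimax regret
$$\rho(n,m)=\min\ \max_{x^n}\big[\text{expected fraction of errors on }x^n-\pi_m(x^n)\big],$$
where the minimum is over all randomized sequential predictors, which do not know $x^n$ in advance. Let $\psi(\theta)\in[0,\frac12]$ be the solution of
$$\ln2-h\big(\tfrac12-\psi\big)=\min\{\theta,\ln2\}.$$
By Legendre duality,
$$\psi(\theta)=\inf_{\beta>0}\frac{\theta+\ln\cosh(\beta/2)}{\beta}. \tag{4}$$
In particular, $\psi$ is concave, and $\psi(\theta)\sim\sqrt{\theta/2}$ as $\theta\to0$.

**Theorem 5.** *If $n\to\infty$ and $m\to\infty$, at arbitrary relative rates, then*
$$\rho(n,m)=(1+o(1))\,\psi\Big(\frac{m\ln m}{n}\Big).$$
*In particular, $\rho(n,m)\sim\sqrt{(m\ln m)/(2n)}$ when $m\ln m=o(n)$.*

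*Discussion.* The upper bound is the exponential–weights argument, as in [3], and it applies to any class of $N_m$ experts. The new part is the lower bound. It says that finite–state machines are asymptotically as hard to compete with as the worst class of the same cardinality.

*Proof of Theorem 5.*

*Upper bound.* Give each of the $N_m$ strategies the weight $e^{\beta\Delta}$, where $\Delta$ is our expected number of errors so far, minus its own. Suppose that a fraction $p$ of the weight predicts $1$, and that we predict $1$ with probability $q$. According to whether the next bit is $1$ or $0$, the total weight is multiplied by
$$e^{\beta(1-q)}[p+(1-p)e^{-\beta}]\qquad\text{or}\qquad e^{\beta q}[1-p+pe^{-\beta}].$$
Some $q\in[0,1]$ makes these two factors equal. Their product is at most $\cosh^2(\beta/2)$, by the arithmetic–geometric mean inequality. Hence
$$n\rho\le\frac{\ln N_m+n\ln\cosh(\beta/2)}{\beta}.$$
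The upper bound now follows from (2), (4) and the concavity of $\psi$.

*Lower bound.* On fair random bits, every sequential predictor has expected error rate $\frac12$. Therefore $\rho\ge\frac12-\mathbf E\{\pi_m(X^n)\}$. By passing to subsequences, we may assume that $(m\ln m)/n\to\theta\in[0,\infty]$. For $0<\theta<\infty$, Theorem 3 gives the claim, since $D(\theta)=\frac12-\psi(\theta)$. The case $\theta=\infty$ follows by monotonicity in $m$.

It remains to treat $\theta=0$. Write the bits as $\pm1$. The *correlation* $\sum_tX_ty_t$ then equals $n$ minus twice the number of errors.

Fix $\epsilon>0$. There exist $R\in(0,\epsilon)$, an integer $\ell$, and a set $\mathcal C\subset\{\pm1\}^\ell$ of at most $e^{\ell R}$ words, such that
$$\mathbf E\Big\{\max_{c\in\mathcal C}\langle c,Z^\ell\rangle\Big\}\ge(1-\epsilon)\,\ell\sqrt{2R} \tag{5}$$
for independent standard Gaussian variables $Z_1,\ldots,Z_\ell$. This is the rate–distortion theorem [2], applied with the distortion measure $|z|-yz$ and the test channel $\Pr\{Y=\pm1|Z\}=(1\pm\tanh\gamma Z)/2$. Indeed, as $\gamma\to0$, we have $\mathbf E\{YZ\}\sim\gamma$ and $I(Z;Y)\sim\gamma^2/2$.

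Set
$$k=\Big\lfloor\log_2\frac m{\ln m}\Big\rfloor,\qquad S=\Big\lfloor\frac{m}{2^k(1+1/\ln m)}\Big\rfloor,$$
and let $L$ be the largest multiple of $\ell$ with $e^{LR}\le m/\ln^4m$. The machine has $S$ full binary trees of depth $k$. Each tree has its own list of guesses, with one line for each concatenation of $L/\ell$ words of $\mathcal C$. Every such line leads to the root of the next tree, in cyclic order. A list has at most $Le^{LR}\le2^k/\ln m$ states for large $m$, so at most $m$ states are used. The total number of leaves is $S2^k\sim m$.

The machine reads the sequence in blocks of length $k+L$. The leaf that a block reaches depends only on the index of the block and on its first $k$ bits. We direct the transition into each leaf to the line that has the largest total correlation with the last $L$ bits of the blocks that reach this leaf.

The number $\nu$ of these blocks is binomial, with mean
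$$\mu\sim\frac n{m(k+L)}\to\infty,$$
and it is independent of their last $L$ bits. Given $\nu$, the correlation of the best line is a sum of $L/\ell$ terms of the form $\max_{c\in\mathcal C}\langle c,V\rangle$. Here the coordinates of $V$ are independent sums of $\nu$ signs. Each term has nonnegative mean.

By the central limit theorem, the boundedness of the second moments of $V/\sqrt\nu$, and (5), each leaf contributes at least $(1-\epsilon-o(1))L\sqrt{2R\mu}$ in expectation. The outputs within the trees are fixed, and contribute zero in expectation. The incomplete last block costs $O(\ln m)$. Since $LR\sim\ln m$, the expected total correlation is at least
$$(1-\epsilon-o(1))\sqrt{2nm\ln m\cdot\frac L{k+L}} .$$
Finally, $L/(k+L)\to1/(1+R/\ln2)$ and $R<\epsilon$. Dividing by $2n$ and letting $\epsilon\to0$ gives the lower bound. ∎
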